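\documentclass[12pt]{article}
\usepackage{amssymb,amsmath,amsthm,tikz}

\title{Spherical Tiling by Congruent Disks of Arbitrary Shape}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}
\DeclareMathOperator{\Lim}{Lim}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\area}{area}

\begin{document}

\maketitle

\begin{abstract}
The edge-to-edge tilings of the sphere by congruent polygons have been classified, but little is known when the tile is an arbitrary topological disk. Ruziewicz asked in the Scottish Book whether congruent tiles of the sphere can be arbitrarily small. We prove that congruent disks cannot be arbitrarily small as long as each tile shares an arc with a bounded number of others. If each tile touches a bounded number of others, then the total number of tiles is bounded. No regularity of the boundary is assumed, and the tilings need not be edge-to-edge. In particular, $f$ congruent disks tiling the sphere cannot have diameter of order $f^{-1/2}$. The proof treats the edges and the angles separately, and then combines the two.
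\end{abstract}

\section{Introduction}

Tilings of the sphere by congruent polygons have been studied for a century. In an edge-to-edge tiling with great arc edges and vertices of degree $\ge 3$, the tile has three, four or five sides. Ueno and Agaoka \cite{ua} completed the triangle case. The pentagon case began with the classification for $12$ tiles by Gao, Shi and Yan \cite{gsy}, and all three cases are now finished. See \cite{cly1,cly2,wy} and the references there. Outside this setting, there are results on non-edge-to-edge tilings by triangles \cite{clw,da}, on curvilinear triangles \cite{jlwwy}, and on curvilinear polygons whose sides fit together in an essentially unique way \cite{sy}.

The classification has a striking feature. Apart from finitely many combinatorial types, the tilings are the earth map tilings and their modifications, in which long thin tiles crowd around a few points. The tiles never become small. One would like to know whether this is a property of the sphere, or only of polygons with few sides. The question is much older than the classification. In Problem 60 of the Scottish Book \cite{sb}, Ruziewicz asked whether the sphere can be divided into finitely many congruent closed connected regions of arbitrarily small diameter, with boundaries that are polygons, or curves of finite length, or sets of measure zero.

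In this paper, a {\em disk} is a closed subset of the unit sphere bounded by a Jordan curve. The curve may have any number of corners, or have no tangent anywhere, or even have positive area. A {\em tiling} is a finite collection of disks that cover the sphere and have disjoint interiors. It is {\em monohedral} if all the tiles are congruent, with reflections allowed. Following \cite{gs}, two tiles are {\em neighbors} if they have a common point, and are {\em adjacent} if they have a common arc. We do not assume any symmetry or any edge-to-edge condition.

\bigskip

\noindent {\bf Main Theorem}
{\em For any $K$, there are numbers $C(K)$ and $\epsilon(K)>0$, such that the following hold for every monohedral tiling of the unit sphere by disks.
\begin{enumerate}
\item If each tile has at most $K$ neighbors, then there are at most $C(K)$ tiles.
\item If each tile is adjacent to at most $K$ tiles, then the diameter of the tile is at least $\epsilon(K)$.
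\end{enumerate}}

\bigskip

The constants do not depend on the shape of the tile. The first part therefore says that, for each $K$, only finitely many combinatorial types occur among all shapes together. The second part answers Ruziewicz's question negatively for disks with bounded adjacency, in all three of his classes of boundaries. For example, if all tiles have the same number of edges, then this number is at most $5$ by Euler's formula. So one lower bound on the diameter holds for all edge-to-edge tilings by congruent curvilinear polygons.

The two hypotheses cannot be exchanged. The sphere is tiled by $2n$ triangles with angles $\frac{\pi}{2},\frac{\pi}{2},\frac{2\pi}{n}$, and each of them is adjacent to only three others.

The theorem also has a consequence with no combinatorial hypothesis. For every $f$, the sphere can be divided into $f$ regions of equal area and of diameter $O(f^{-1/2})$, which is the best possible order \cite{le}. Congruent disks cannot achieve this.

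\bigskip

\noindent {\bf Corollary}
{\em In any sequence of monohedral tilings of the sphere by disks, with the number $f$ of tiles tending to infinity, the diameter $d$ of the tile satisfies $d\sqrt{f}\to\infty$.}

\bigskip

One might expect nonzero curvature to rule out small congruent tiles for local reasons. This is false in the hyperbolic plane, as a variant of B\"or\"oczky's tiling \cite{bo} shows. For $1<s<2$, the rectangles
\[
s^k\bigl([j(s-1),(j+1)(s-1)]\times[1,s]\bigr),\quad j,k\in{\mathbb Z},
\]
form a monohedral tiling of the upper half plane model. Each has at most $7$ neighbors, and the diameter tends to $0$ as $s\to1$. The rows slide along each other, so that infinitely many local configurations may occur. Such sliding, along circles or along more complicated periodic curves, is one difficulty on the sphere. The other is that an arbitrary disk comes with no finite list of sides and angles.

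We do not solve Ruziewicz's problem in full. Our tiles are disks, and we need a bound on the adjacency of every tile, while Euler's formula only bounds the average. Our constants are also not explicit.

\medskip

\noindent {\bf Problem.} Can $\epsilon(K)$ be chosen independent of $K$?

\medskip

As in \cite{gsy}, we first study the combinatorial, edge and angle aspects separately. Section \ref{comb} collects the combinatorial facts.

In Sections \ref{length} and \ref{edges}, we study the edges. Proposition \ref{marking} says that they are assembled from a bounded number of pieces and a bounded number of periodic curves. The closest earlier result known to us is Kenyon's theorem \cite{ke} that, in plane tilings by translates of finitely many tiles, a failure of rigidity comes from sliding along faults. We need bounds that are uniform over all shapes, and we need to allow rotations. The argument uses the periodicity lemma of Fine and Wilf \cite{fw}, and eliminates the longest piece first, in the spirit of Makanin's method for word equations \cite{ma}.

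In Sections \ref{angles} and \ref{equations}, we study the angles. Proposition \ref{gb} is a Gauss--Bonnet formula for arbitrary Jordan curves. Proposition \ref{system} replaces the angle sum equations of the polygonal theory by a linear system of bounded size. The periodic curves are removed from the system by counting functions like those of Brooks \cite{br}.

In Section \ref{proof}, we combine the two aspects. When there are many tiles, the linear system forces many consecutive corners at some vertex to have angles at most a constant times the area of the tile. The information about the edges then produces two tiles that differ by a very small rotation. This is impossible for a tile of small diameter.

\section{Combinatorial Conditions}
\label{comb}

We fix a monohedral tiling $P_1,\dotsc,P_f$ with $f\ge3$. We write $P_i=g_iT$ for a disk $T$ and fixed $g_i\in O(3)$, and call $g_i$ the {\em placement} of $P_i$. A {\em rotation} is an element of $SO(3)$. The boundary of a disk is oriented so that the disk is on the left. The facts in this section are standard.

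\begin{lemma}\label{three}
Three disks with disjoint interiors have at most two common points.
\end{lemma}

\begin{proof}
A common point lies on all three boundaries. By the Schoenflies theorem, an interior point of a disk can be joined to three boundary points by interior arcs that meet only at the start. Three common points would therefore give a planar drawing of $K_{3,3}$.
\end{proof}

A {\em vertex} is a point that belongs to at least three tiles, and its {\em degree} is the number of these tiles. By Lemma \ref{three}, there are finitely many vertices. Any other boundary point of a tile $P$ belongs to exactly one other tile. By connectedness, this tile is constant along each component of $\partial P$ minus the vertices. If $P$ had fewer than two vertices, then it would share its whole boundary with one tile, and $f$ would be $2$. So the vertices divide $\partial P$ into at least two arcs, called {\em edges}. Each edge belongs to two tiles, which give it opposite orientations. A {\em corner} is a tile together with a vertex on its boundary. The corners at a vertex are cyclically ordered and separated by edges.

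\begin{lemma}\label{separate}
Let $v$ be an end of an edge shared by $P$ and $P'$. Then no neighborhood of $v$ in $\partial P$ is contained in $\partial P'$. Moreover, a tile adjacent to at most $K$ tiles has at most $2K$ edges.
\end{lemma}

\begin{proof}
If both edges of $P$ at $v$ were shared with $P'$, then $P\cup P'$ would surround $v$, and $v$ would not be a vertex.

List the tiles across the edges of $P$ in cyclic order. We have just seen that consecutive entries differ. By planarity, two tiles never appear in the order $P',P'',P',P''$. Such a list has an entry that appears only once. Delete it, and also delete one of the two entries next to it if these are equal. By induction, the list has length at most $2K$.
\end{proof}

From now until the proof of the Main Theorem, {\em we assume that each tile has at most $K$ edges}, where $K\ge2$. A quantity is {\em bounded} if it is bounded by a function of $K$ alone.

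For a disk $D$, we put $|D|=\area(\operatorname{int}D)+\frac12\area(\partial D)$. Since each edge belongs to two tiles, we have
\[
A=|T|=\frac{4\pi}{f}.
\]

\section{Edge Length}
\label{length}

An edge may have infinite arc length. We first construct a substitute for length that is respected by the tiling. This is a relative of the invariant measures for pseudogroups in \cite{sa}. If $T$ is rectifiable, then one may simply use normalized arc length.

We fix a linear functional $\Lim$ on all real sequences, which on the sequences with finite supremum norm is the limit along a nonprincipal ultrafilter. For a quantity depending on a small number $\delta$, we apply $\Lim$ to its values at $\delta=\frac1n$.

\begin{lemma}\label{param}
There is a positively oriented parametrization $\gamma\colon{\mathbb R}/{\mathbb Z}\to\partial T$ with the following property. Put $\gamma_i(t)=g_i\gamma(\pm t)$, where the sign is $\det g_i$. Then along each edge shared by $P_i$ and $P_j$, we have $\gamma_i(t)=\gamma_j(c-t)$ for a constant $c$.
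\end{lemma}

\begin{proof}
An edge $e$ of $P_i$ and $P_j$ gives the isometry $h=g_j^{-1}g_i$ from the arc $I_h=g_i^{-1}e$ of $\Gamma=\partial T$ onto an arc of $\Gamma$. We call these finitely many partial maps {\em transitions}. The inverse of a transition is a transition. We need a probability measure on $\Gamma$ that has no atoms, is positive on all arcs, and is invariant under the transitions.

By uniform continuity, $\Gamma$ contains only finitely many non-overlapping arcs of diameter greater than a given positive number. In particular, an isometry cannot carry an arc of $\Gamma$ properly into itself.

A {\em germ} is a point of $\Gamma$ together with a direction along $\Gamma$. It is represented by the arcs that start from the point in this direction. A transition $h$ acts on the germs represented by subarcs of $I_h$. An isometry preserving a germ carries each small representative onto itself, and therefore fixes a representative pointwise. For each germ $s$, we will find an invariant probability measure without atoms that is positive on all representatives of $s$. A weighted sum over a countable dense set of germs is then the required measure.

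Suppose the orbit of $s$ is finite. For each germ in the orbit, choose a composition of transitions carrying $s$ to it. If $J$ is a small enough representative of $s$, then its images under these compositions do not overlap, and each of them is either contained in a given $I_h$ or does not overlap it. By the remark above, the transitions are compatible with the identifications of these images with $J$. So any atomless measure of full support on $J$ spreads to an invariant measure. We also see that all germs inside $J$ have finite orbits.

Suppose the orbit $O$ of $s$ is infinite. Let $n_\delta(I)$ be the largest number of non-overlapping subarcs of $I$, each of which has diameter $\ge\delta$ and contains a germ from $O$. This number is invariant under transitions, and is additive up to an error of $1$ when $I$ is cut in two. Moreover, $n_\delta(\Gamma)\to\infty$ as $\delta\to0$. Therefore
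\[
\nu(I)=\Lim\frac{n_\delta(I)}{n_\delta(\Gamma)}
\]
is invariant and additive. If $\nu$ had a positive lower bound on the representatives of some germ, then this germ would have a finite orbit. A small representative would then contain no germ from $O$, and would have $\nu=0$, a contradiction. So $\nu$ is a probability measure without atoms.

Assume that $\nu$ vanishes on a representative of $s$. Then each germ in $O$ lies in a maximal arc of measure zero, which we call a {\em gap}. A gap is {\em special} if it contains an end of some $I_h$. There are finitely many special gaps. Suppose $h$ acts on a germ in a non-special gap $Z$. Then $Z\subset I_h$, and $hZ$ lies in a gap $Z'$. If $Z'$ is not special, then $hZ=Z'$. If $Z'$ is special, then $hZ$ is a component of $Z'\cap hI_h$, which leaves finitely many possibilities for $Z$. By following a chain of transitions back to $s$, we see that each gap containing a germ from $O$ is special or is congruent to one of finitely many arcs. Hence there are only finitely many such gaps. The sum of $n_\delta$ over these gaps differs from $n_\delta(\Gamma)$ by at most a constant. This implies $\nu(\Gamma)=0$, a contradiction.
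\end{proof}

We regard each $\gamma_i$ as a map on ${\mathbb R}$. A {\em path} is a locally injective continuous map from a closed interval, or from ${\mathbb R}$, to the sphere. Its {\em length} means the length of the parameter interval, and distances along a path are measured by the parameter. A {\em copy} of a path $\beta$ is a path $t\mapsto\rho\beta(t+c)$, where $\rho$ is a rotation. Note that a rotation is determined by its values on any piece of a path.

A positive number $s$ less than the length of $\beta$ is a {\em period} if there is a rotation $h$, such that $\beta(t+s)=h\beta(t)$ whenever both sides are defined. A {\em periodic path} is a path on ${\mathbb R}$ that has a period. The following is the Fine--Wilf lemma \cite{fw} in our setting.

\begin{lemma}\label{periodic}
\begin{enumerate}
\item A path $\beta$ with period $s$ extends uniquely to a periodic path $\Pi$ with period $s$. If $s'$ is another period of $\beta$, and $s+s'$ is less than the length of $\beta$, then $s'$ is a period of $\Pi$.
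\item The periods of a periodic path $\Pi$ are either the positive multiples of a least period $p(\Pi)$, or all positive numbers. In the second case, $\Pi$ runs along a circle at constant speed, and we put $p(\Pi)=0$.
\item Two periodic paths $\Pi,\Pi'$ that agree on an interval longer than $p(\Pi)+p(\Pi')$ are equal.
\end{enumerate}
\end{lemma}

\begin{proof}
The extension is given by $\Pi(t+s)=h\Pi(t)$. Let $h'$ be the rotation for $s'$. We have $hh'\beta(t)=\beta(t+s+s')=h'h\beta(t)$ on an interval, so that $hh'=h'h$. The equality $\Pi(t+s')=h'\Pi(t)$ holds on an interval longer than $s$, and both sides are multiplied by $h$ when $t$ increases by $s$. So it holds everywhere.

The periods, their negatives and $0$ form a closed subgroup of ${\mathbb R}$. If the subgroup is ${\mathbb R}$, then the corresponding rotations form a one-parameter group, and $\Pi$ is an orbit. This proves the second statement. The third follows from the first.
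\end{proof}

By Lemma \ref{separate}, a vertex is a place where two boundaries stop running together. We next describe all the ways in which this can happen after a long common stretch.

\begin{definition}
Let $M,W$ be paths, and let $m>0$. An {\em $m$-fork} is a triple $(x,y,\phi)$, consisting of an interior parameter $x$ of $M$, an interior parameter $y$ of $W$, and a rotation $\phi$, such that
\[
\phi M(x+t)=W(y+t)
\]
holds for all $t\in[0,m]$ or for all $t\in[-m,0]$, but does not hold throughout any neighborhood of $t=0$.
\end{definition}

\begin{lemma}\label{fork}
If $M$ and $W$ have lengths at most $Lm$, then the $m$-forks can be divided into at most $6(20L+1)^2$ families, each of one of the following types.
\begin{enumerate}
\item[(i)] The family is a single fork.
\item[(ii)] There is a closed interval $R$ on which $M$ agrees with a periodic path $\Pi$, and $x$ is interior to $R$ for every fork in the family. The path $t\mapsto\phi\Pi(x+t)$ is the same for all forks in the family.
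\item[(iii)] The parameter $x$ is the same for all forks in the family.
\end{enumerate}
If $W$ is part of a periodic path with $p\le\frac m3$, then type (ii) is not needed. If $M$ is part of a periodic path with $p\le\frac m3$, then type (iii) is not needed, and this path is the $\Pi$ in type (ii). If both hold, then there are no $m$-forks.
\end{lemma}

Figure \ref{forkpic} shows two forks in a family of type (ii).

\begin{figure}[htp]
\centering
\begin{tikzpicture}[scale=0.9]
\foreach \y/\s in {0/2,-1.8/4}
{
\begin{scope}[yshift=\y cm]
\draw (-1,-0.5) -- (0,0);
\foreach \i in {0,...,8} \draw (\i,0) -- (\i+0.7,0.35) -- (\i+1,0);
\draw[line width=0.7mm] (\s-0.3,0.9) -- (\s,0);
\foreach \i in {0,...,3} \draw[line width=0.7mm] (\s+\i,0) -- (\s+\i+0.7,0.35) -- (\s+\i+1,0);
\fill (\s,0) circle (0.09);
\node at (\s,-0.35) {\small $x$};
\end{scope}
}
\end{tikzpicture}
\caption{The thick path $\phi^{-1}W$ slides along a periodic part of $M$.}
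\label{forkpic}
\end{figure}

\begin{proof}
By symmetry, we consider only the forks with agreement on $[0,m]$. Put $\eta=\frac{m}{20}$, and divide the forks into at most $(20L+1)^2$ cells of the form $x\in[x_0,x_0+\eta]$, $y\in[y_0,y_0+\eta]$. Fix a cell, and put $Z=[x_0+\eta,x_0+m]$. A fork in the cell, with {\em shift} $\sigma=y-x$, satisfies
\begin{equation}\label{agree}
\phi M(t)=W(t+\sigma)\quad\text{for } t\in Z.
\end{equation}
The shift determines $\phi$. It then determines $x$, which is the left end of the maximal interval containing $Z$ on which \eqref{agree} holds.

Suppose the cell has more than one fork. By \eqref{agree}, if two shifts satisfy $\sigma_1>\sigma_2$, then $\sigma_1-\sigma_2\le2\eta$ is a period of $M|_Z$, with rotation $\phi_2^{-1}\phi_1$. Since $Z$ has length $19\eta$, Lemma \ref{periodic} shows that all these differences are periods of one periodic extension $\Pi$ of $M|_Z$. Therefore $\Pi'(t)=\phi\Pi(t-\sigma)$ is the same path for all forks in the cell. Let $R=[a,a']$ be the maximal interval containing $Z$ on which $M=\Pi$. The intervals $Z+\sigma$ overlap each other, so they all lie in one maximal interval $[b,b']$ on which $W=\Pi'$.

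For a fork in the cell, \eqref{agree} holds from $\max\{a,b-\sigma\}$ to the right end of $Z$. Hence $x\le\max\{a,b-\sigma\}$.

If $a>b-\sigma$, then $a$ is an interior parameter of $M$. Arbitrarily close to $a$ on the left, $M$ differs from $\Pi$, while $W(t+\sigma)=\phi\Pi(t)$. So $x=a$, and these forks form a family of type (iii).

If $a<b-\sigma$, then by the same reason, $W$ leaves $\Pi'$ at $b$, and $y=b$. Moreover, $x=b-\sigma$ is interior to $R$, and $\phi\Pi(x+t)=\Pi'(b+t)$. These forks form a family of type (ii).

There is at most one fork with $a=b-\sigma$.

If $M$ is part of a periodic path with $p\le\frac m3$, then this path is $\Pi$ by Lemma \ref{periodic}(3), and $M$ cannot leave $\Pi$. The same applies to $W$ and $\Pi'$. The last statement of the lemma also follows from Lemma \ref{periodic}(3).
\end{proof}

\section{Classification of Edges}
\label{edges}

We will locate the vertices on the boundaries of the tiles a few at a time. The following structure records what has been found so far.

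\begin{definition}
A {\em marking} is obtained by choosing finitely many {\em marked points}, one after another, on the boundary of each tile $P_i$, starting with $\gamma_i(0)$. The marked points divide the boundary into paths called {\em blocks}. The {\em home} of a marked point is the parameter interval of the block that it divided when it was chosen. The home of the first point is ${\mathbb R}$. Each marked point has a {\em label}, and has an {\em anchor}, which is one of the placements $g_1,\dotsc,g_f$. The blocks are sorted into {\em kinds}. We require the following.
\begin{enumerate}
\item[(M1)] If the marked points $\gamma_i(x)$ and $\gamma_j(y)$ have the same label, and have anchors $g$ and $g'$, then there is a rotation $\rho$, such that $g'=\rho g$, and $\gamma_j(y+t)=\rho\gamma_i(x+t)$ whenever $x+t$ and $y+t$ lie in the respective homes.
\item[(M2)] Blocks of the same kind have the same number of vertices in their interiors, and each kind is declared to be one of the following.
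\begin{itemize}
\item {\em Rigid}: The blocks are copies of one path.
\item {\em Periodic}: There are a periodic path $\Pi$ with $p=p(\Pi)>0$ and numbers $u,u'$, such that each block is a copy of $\Pi|_{[u,u'+np]}$ for some integer $n$, and has length at least $3(K+1)p$.
\item {\em Circular}: The blocks are copies of pieces of one periodic path $\Pi$ with $p(\Pi)=0$.
\end{itemize}
\end{enumerate}
The marking has {\em size} $\le B$ if there are at most $B$ labels, at most $B$ kinds, and at most $B$ marked points on each tile.
\end{definition}

The anchor of a point need not be the placement of its own tile. Its purpose is to turn a congruence between two small pieces of boundary into a congruence between two whole tiles.

\begin{lemma}\label{window}
Suppose a marking has size $\le B$, and $r>0$. Then there is a list of at most $B^2$ pairs $(W,g)$, where $W$ is a path of length at most $4\cdot3^Br$ and $g\in O(3)$, with the following property. If a parameter $y$ of $\gamma_j$ is within distance $r$ of a marked point, then there are a pair $(W,g)$ in the list and a rotation $\chi$, such that $\chi g$ is a placement, and $\chi W$ is, after a shift of the parameter, the restriction of $\gamma_j$ to an interval containing $[y-r,y+r]$.
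\end{lemma}

\begin{proof}
Put $r_k=3^kr$, and start with a marked parameter $z_0$ satisfying $|y-z_0|\le r_0$. Suppose $|y-z_k|\le r_k$. If the home of $z_k$ does not contain $[z_k-2r_k,z_k+2r_k]$, then one of its ends $z_{k+1}$ satisfies $|y-z_{k+1}|\le r_{k+1}$, and was marked earlier than $z_k$. The process stops at some $k<B$, because the home of the first point is ${\mathbb R}$. By (M1), the restriction of $\gamma_j$ to $[z_k-2r_k,z_k+2r_k]$ and the anchor of $z_k$ are determined, up to a common rotation, by $k$ and the label of $z_k$.
\end{proof}

\begin{proposition}\label{marking}
There is a marking of bounded size, such that every vertex of every tile is either a marked point of the tile or an interior point of one of its circular blocks.
\end{proposition}

\begin{proof}
We start by marking $\gamma_i(0)$, with anchor $g_i$ and label $\det g_i$. Each tile has one block. These blocks are sorted into rigid kinds according to $\det g_i$ and the number of interior vertices.

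Suppose we have a marking of size $\le B$. We call a kind {\em active} if it is rigid or periodic, and its blocks have vertices in their interiors. Our goal is to have no active kinds. The {\em scale} of a rigid kind is the length of its blocks divided by $K+1$. The scale of a periodic kind is $3p$. We choose an active kind of the largest scale $m$, and will divide all the blocks of this kind.

Let $I$ be such a block. It has length at least $(K+1)m$ and at most $K$ interior vertices. So we may choose an interior vertex $v$, such that a piece of $I$ of length $m$, starting or ending at $v$, lies in one edge. Let $P_j$ be the tile on the other side of this edge.

We describe $I$ by a path $M$ and a rotation $\psi$. If the kind is rigid, then $M$ is the path given by (M2), and $I=\psi M$. If the kind is periodic, then $M=\Pi|_{[-2m,2m]}$, and we write $I$ as a piece of $\psi\Pi$ so that the parameter of $v$ lies in $[0,p)$. In both cases, let $x$ be the parameter of $v$.

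We describe $\gamma_j$ near $v$ by a path $W$ and a rotation $\chi$. There are two possibilities.
\begin{enumerate}
\item[(a)] Along $\gamma_j$, the vertex $v$ is within distance $r=(K+1)m$ of a marked point. Then we take $(W,g)$ and $\chi$ from Lemma \ref{window}.
\item[(b)] Otherwise $v$ lies in a block of $P_j$, at distance more than $(K+1)m$ from both ends. By the maximality of $m$, this block is circular or periodic, and its path $\Pi'$ has $p(\Pi')\le\frac m3$. Then we take $W=\Pi'|_{[-2m,2m]}$, and choose $\chi$ so that the parameter of $v$ lies in $[0,\frac m3]$.
\end{enumerate}
We reverse the direction of $W$. By Lemmas \ref{separate} and \ref{param}, the vertex $v$ then gives an $m$-fork $(x,y,\phi)$ of $M$ and $W$, with $\phi=\chi^{-1}\psi$.

Now we sort the blocks $I$ into {\em classes}, according to the pair $(W,g)$ in (a) or the path $W$ in (b), the family of the fork in Lemma \ref{fork}, and the label of the initial point of $I$. The number of classes is bounded in terms of $B$ and $K$. We treat all the blocks in one class in the same way, using new labels and new kinds.

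\medskip

{\bf Case 1}: The kind is rigid, and the family has type (i) or (iii).

The parameter $x$ is the same throughout the class. We mark $v$, and give it the anchor of the initial point of $I$. For two blocks in the class, the rotation carrying one to the other agrees near the initial point with the rotation that (M1) provides for the initial points. So the two rotations are equal, and the new label satisfies (M1). The two halves of $I$ give rigid kinds.

\medskip

{\bf Case 2}: The kind is rigid, and the family has type (ii).

By Lemma \ref{fork}, we are in (a). We first mark those ends of $R$ that are interior to $I$. Their parameters are constant on the class, so we give them labels and anchors as in Case 1. The parts of $I$ outside $R$ give rigid kinds. Then we mark $v$, whose home is $R$, and give it the anchor $\chi g$.

Consider two blocks in the class, indicated by subscripts $1$ and $2$. On the home of $v_k$, the boundary of the tile is
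\[
t\mapsto\psi_k\Pi(x_k+t)=\chi_k\bigl(\phi_k\Pi(x_k+t)\bigr),
\]
and the path in the large parentheses does not depend on $k$. Therefore $\rho=\chi_2\chi_1^{-1}$ satisfies (M1), including the condition on the anchors.

The same equality shows that $x_1-x_2$ is a multiple of $p=p(\Pi)$ when $p>0$. Hence the two halves of the home are pieces of $\Pi$ whose ends are fixed modulo $p$. The halves shorter than $3(K+1)p$ fall into a bounded number of rigid kinds, and the others form two periodic kinds. When $p=0$, the halves form a circular kind.

\medskip

{\bf Case 3}: The kind is periodic.

By Lemma \ref{fork}, we are in (a), and the family has type (i) or (ii). In both types, the path $t\mapsto\phi\Pi(x+t)$ is constant on the class. We mark $v$, whose home is $I$, and give it the anchor $\chi g$. The verification of (M1) and the sorting of the two halves are the same as in Case 2.

\medskip

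Finally, we subdivide the new kinds according to the number of interior vertices. The new marking has size $\le F(B)$, for a function $F$ that depends only on $K$. Since $v$ has been marked, each new block has fewer interior vertices than $I$.

Let $N_d$ be the number of active kinds with $d$ interior vertices. Our step decreases the vector $(N_K,\dotsc,N_1)$ in the lexicographic order. After $t$ steps, the entries are at most $F^t(B_0)$, where $B_0=2(K+1)$ and $F^t$ is the iterate. Consider the tree of all finite, strictly decreasing sequences of vectors in ${\mathbb N}^K$ that obey these bounds. It depends only on $K$, is finitely branching, and has no infinite branch. By K\"onig's lemma, it is finite. So after a bounded number of steps, no active kind remains.
\end{proof}

\section{Angles}
\label{angles}

A Jordan curve need not have tangents. As suggested in \cite{jlwwy}, angles can instead be measured at a small distance from the vertex. We use the following version of this idea.

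Let $D$ be a disk and $x\in\partial D$. For small $\delta$, follow $\partial D$ from $x$ in both directions until it first reaches distance $\delta$ from $x$. The resulting arc divides the round $\delta$-ball at $x$ into two parts. The part that coincides with $D$ near $x$ is the {\em sector} of $D$. Let $\alpha_\delta(x)\in(0,2\pi)$ be the angle subtended at $x$ by its circular side. We define the {\em angle} and the {\em turn} at $x$ by
\[
\alpha(x)=\Lim\alpha_\delta(x)\in[0,2\pi],\quad \kappa(x)=\pi-\alpha(x).
\]
They depend only on the oriented curve near $x$, and have their usual values for piecewise smooth curves. The turn is unchanged by rotations. It changes sign when we reverse the curve, or apply a reflection and keep the direction. At a vertex of a tiling, the sectors of the tiles divide the ball. Therefore the angles at a vertex add up to $2\pi$.

The next result supplies a substitute for the total geodesic curvature of an arc. We write $\bar I$ for the oriented arc $I$ with the direction reversed.

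\begin{proposition}\label{gb}
There is a real function $\omega$ on the oriented simple arcs in the sphere, such that
\begin{equation}\label{sign}
\omega(\bar I)=-\omega(I),\quad \omega(gI)=\det g\cdot\omega(I)\quad\text{for } g\in O(3),
\end{equation}
and whenever the boundary of a disk $D$ is divided by points $x_1,\dotsc,x_n$, $n\ge2$, into arcs $I_1,\dotsc,I_n$, we have
\begin{equation}\label{gbeq}
\sum_k\omega(I_k)+\sum_k\kappa(x_k)=2\pi-|D|.
\end{equation}
\end{proposition}

\begin{proof}
Let $V$ be the real vector space generated by all oriented simple arcs, modulo the relations $\bar I=-I$ and $gI=\det g\cdot I$. For a disk $D$ with a set $X$ of dividing points, let $[D,X]\in V$ be the sum of the arcs, and put $k(D,X)=2\pi-|D|-\sum_{x\in X}\kappa(x)$. We need a linear function on $V$ that takes each $[D,X]$ to $k(D,X)$. It exists if
\[
\sum n_j[D_j,X_j]=0\implies\sum n_jk(D_j,X_j)=0.
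\]
The relations in $V$ have integer coefficients, so it suffices to consider even integers $n_j$. Replacing $D$ by the complementary disk changes the signs of both $[D,X]$ and $k(D,X)$. So we may assume $n_j>0$.

Take $n_j$ copies of each $D_j$. Their arcs can be arranged in pairs, such that an isometry carries one arc of a pair onto the other, and puts the two disks on opposite sides. Indeed, an arc that is zero in $V$ has such an isometry onto itself, and is paired with a duplicate. Any other arc occurs in $V$ as many times as its negative. Glue the disks by these isometries. We get a closed surface, possibly disconnected or non-orientable, of area $\sum n_j|D_j|$. Away from the images of the dividing points, it is locally isometric to the sphere.

Consider the image of a dividing point, and take a small $\delta$. The gluing isometries match the arcs that bound the sectors of the disks meeting at this point. Place these sectors side by side in the universal cover of a punctured $\delta$-ball. They fill the region between an arc and its rotation by the sum of their angles $\alpha_\delta$. So the point is a cone point, and the cone angle is this sum. This holds for all small $\delta$, so the cone angle is also the sum of the angles $\alpha$.

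Let the surface have $n$ disks, $e$ edges, and $v$ cone points with angles $\theta_1,\dotsc,\theta_v$. The Gauss--Bonnet formula for cone surfaces gives
\[
\sum n_j|D_j|+\sum(2\pi-\theta_l)=2\pi(v-e+n).
\]
The disks have $2e$ dividing points in total. So the equality is the same as $\sum n_jk(D_j,X_j)=0$.
\end{proof}

Suppose an arc $I$ on the boundary of a disk is cut at $x$ into $I_1$ and $I_2$. By comparing \eqref{gbeq} with and without the point $x$, we get
\begin{equation}\label{add}
\omega(I)=\omega(I_1)+\omega(I_2)+\kappa(x).
\end{equation}
By \eqref{sign}, $\omega$ vanishes on great arcs. Applying \eqref{gbeq} to the region between a circular arc and its chord, we find that $\omega$ of a circular arc is its total geodesic curvature.

In a monohedral tiling of the sphere, the circular arcs make no net contribution. This is the point at which the hyperbolic example of the introduction differs from the sphere.

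\begin{lemma}\label{nocircle}
For the given tiling, $\omega$ can be modified so that it vanishes on all circular arcs, while \eqref{sign} and \eqref{add} still hold, and \eqref{gbeq} still holds for the tiles.
\end{lemma}

\begin{proof}
Consider the maximal circular subarcs of $I$ that have ordinary arc length $\ge\delta$ and geodesic curvature of absolute value $\le\delta^{-1/2}$. There are finitely many of them. Let $\theta_\delta(I)$ be the sum of their total geodesic curvatures. Cutting $I$ in two changes the sum by at most $2\sqrt\delta$. Therefore $\theta=\Lim\theta_\delta$ is additive. It satisfies \eqref{sign}, and equals $\omega$ on circular arcs.

By additivity, the sum of $\theta$ around the boundary of a tile does not depend on the dividing points. By \eqref{sign}, it is the same for all tiles. The total over all tiles is zero, because each edge appears once in each direction. So the sum around each tile is zero, and we may replace $\omega$ by $\omega-\theta$.
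\end{proof}

\section{Angle Sum Equations}
\label{equations}

We fix the marking from Proposition \ref{marking} and the function $\omega$ from Lemma \ref{nocircle}. The {\em type} of a corner is its label if it is a marked point. The remaining corners lie inside circular blocks and have angle $\pi$, and we give them one more type. By (M1), corners of the same type have the same angle.

Let $a$ be the vector that lists the angles of the types. Let $m_i$ and $m_v$ be the vectors that count the corners of each type in the tile $P_i$ and at the vertex $v$. We write $|m|$ for the sum of the entries of $m$. We have
\begin{equation}\label{vertexeq}
a\cdot m_v=2\pi,\quad \sum_vm_v=\sum_im_i.
\end{equation}

\begin{proposition}\label{system}
There are a real vector $\lambda$ of bounded dimension, and integer vectors $b_1,\dotsc,b_f$ with bounded entries, such that
\begin{equation}\label{tileeq}
A+\lambda\cdot b_i-a\cdot m_i=\pi(2-|m_i|),\quad \sum_ib_i=0.
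\end{equation}
\end{proposition}

\begin{proof}
By \eqref{gbeq}, it suffices to write the sum of $\omega(e)$ over the edges $e$ of $P_i$ as $\lambda\cdot b_i$. The obstacle is that $\omega$ may take many values on the blocks of one periodic kind.

Let $\Pi_1,\dotsc,\Pi_s$ be the paths of the periodic kinds, with least periods $p_1,\dotsc,p_s>0$. A {\em match} of a path $Q$ in a path $\beta$ consists of $g\in O(3)$, $\varepsilon=\pm1$ and $c\in{\mathbb R}$, such that $\beta(c+\varepsilon t)=gQ(t)$ on the whole domain of $Q$. Its {\em sign} is $\varepsilon\det g$. Let $Q_j=\Pi_j|_{[0,3p_j]}$, and let $c_j(\beta)$ be the sum of the signs of all matches of $Q_j$ in $\beta$.

By Lemma \ref{periodic}, $Q_j$ has no period less than $p_j$. So two different matches of $Q_j$ with the same $\varepsilon$ and $\det g$ have their values of $c$ at least $p_j$ apart. Hence at most $12$ matches contain a given parameter in the interior of their ranges, and $c_j$ is additive up to an error of $12$ at each cut. Moreover, $c_j$ vanishes on circular blocks and their pieces.

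\medskip

{\bf Step 1}: The numbers $n_j(i)=\sum_{e\subset P_i}c_j(e)$ are bounded, and $\sum_in_j(i)=0$.

The sum vanishes by Lemma \ref{param}, since reversing a path changes the sign of $c_j$. The signed number of matches of $Q_j$ in $\gamma_i$, with $c$ taken modulo $1$, is the same for all $i$, and differs from $n_j(i)$ by at most $12K$. So the numbers $n_j(i)$ differ from each other by at most $24K$. As their sum is zero, we get $|n_j(i)|\le24K$.

\medskip

{\bf Step 2}: There are real numbers $\lambda_1,\dotsc,\lambda_s$, such that $\omega^*=\omega-\sum_j\lambda_jc_j$ is constant on each kind of block contained in an edge.

For rigid and circular kinds, this holds for any $\lambda_j$. Consider a periodic kind, with path $\Pi_k$. By \eqref{add}, the number
\[
\tau_k=\omega(\Pi_k|_{[t,t+p_k]})+\kappa(\Pi_k(t))
\]
does not depend on $t$, and lengthening a block by one period increases $\omega$ by $\tau_k$. Here \eqref{add} applies because a block contains at least nine periods. Let $d_{jk}$ be the signed number of matches of $Q_j$ in $\Pi_k$, with $c$ taken modulo $p_k$.

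If $p_j\ge p_k$, then by Lemma \ref{periodic}(3), any match of $Q_j$ in $\Pi_k$ extends to a match of the whole $\Pi_j$. In particular, there is no such match if $p_j>p_k$. If $p_j\le p_k$, then every block is longer than $Q_j$. In both cases, lengthening a block by one period increases $c_j$ by exactly $d_{jk}$. So we need to solve
\[
\sum_j\lambda_jd_{jk}=\tau_k,\quad k=1,\dotsc,s.
\]

If $\Pi_k$ has a match in $\Pi_l$, then the $l$-th equation is the $k$-th equation multiplied by the sign of the match. In particular, if $\Pi_k$ has a negative match in itself, then the $k$-th equation is $0=0$. Discard these paths. Among the others, keep one from each class of mutually matching paths, and order them by increasing period. Put $\lambda_j=0$ for the paths not kept. For the paths that are kept, we have $d_{kk}>0$, and $d_{jk}=0$ when $j$ comes after $k$. The system is triangular and therefore has a solution.

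\medskip

{\bf Step 3}: The function $\omega^*$ takes a bounded number of values on the edges.

By Proposition \ref{marking}, the marked points of a tile cut each of its edges $e$ into a bounded number of pieces. Each piece is a whole block or a part of a circular block. By Step 2, $\omega^*$ takes a bounded number of values on such pieces. By \eqref{add} and the approximate additivity of $c_j$, the number $\omega^*(e)$ is the sum of these values, the turns at the cuts, and a combination of $\lambda_1,\dotsc,\lambda_s$ with bounded integer coefficients. The turn at a cut is determined by its label. This proves the claim.

\medskip

Let $\lambda_{s+1},\dotsc,\lambda_{s'}$ be the distinct positive values of $|\omega^*(e)|$. For $j>s$, let $n_j(i)$ be the number of edges of $P_i$ with $\omega^*=\lambda_j$, minus the number with $\omega^*=-\lambda_j$. Then $|n_j(i)|\le K$, and $\sum_in_j(i)=0$ because $\omega^*(\bar e)=-\omega^*(e)$. We have
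\[
\sum_{e\subset P_i}\omega(e)=\sum_{j=1}^{s'}\lambda_jn_j(i).
\]
So we may take $b_i=(n_1(i),\dotsc,n_{s'}(i))$.
\end{proof}

\section{Proof of Main Theorem}
\label{proof}

We now use the angle sum equations to find very sharp corners, and then use the anchors to compare whole tiles.

\begin{proposition}\label{sharp}
Consider a sequence of monohedral tilings with $f\to\infty$, in which each tile has at most $K$ edges. Then there are a subsequence and a constant $c$ with the following property. For any $r$, every sufficiently late tiling in the subsequence has a vertex of degree $>r$, with $r$ consecutive corners whose angles are all at most $cA$.
\end{proposition}

\begin{proof}
We may assume that the dimensions of $a$ and $\lambda$ are constant along the sequence. We call $(1,b_i,m_i)$ a {\em tile vector} and $(0,0,m_v)$ a {\em vertex vector}. For each $n$, put
\[
\mu_n=\frac1f\sum_{\deg v>n}m_v.
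\]
Since there are at most $Kf$ corners, we have $|\mu_n|\le K$. By a diagonal argument, we pass to a subsequence with the following properties.
\begin{itemize}
\item The vector $a$ converges to some $a^\infty$, and each $\mu_n$ converges to some $\mu_n^\infty$.
\item Each integer vector is a tile vector either in all sufficiently late tilings or in no sufficiently late tiling. The same holds for vertex vectors. We call the vectors of the first sort {\em persistent}.
\end{itemize}
The entries of $\mu_n^\infty$ are non-negative and non-increasing in $n$. Let $q=\lim_n\mu_n^\infty$.

Let $L$ be the real span of the persistent vectors. Each tiling gives a linear function
\[
\Phi(t,b,m)=tA+\lambda\cdot b-a\cdot m.
\]
By \eqref{vertexeq} and \eqref{tileeq}, its value is $-2\pi$ on a vertex vector, and is $\pi(2-|m|)$ on a tile vector. Since $L$ has a finite basis of persistent vectors, the restriction of $\Phi$ to $L$ is the same for all sufficiently late tilings.

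There are only finitely many possible tile vectors, and finitely many possible vertex vectors of degree $\le n$. So in a sufficiently late tiling, all such vectors that occur are persistent. Then by \eqref{vertexeq} and \eqref{tileeq},
\[
(1,0,\mu_n)=\frac1f\Bigl(\sum_i(1,b_i,m_i)-\sum_{\deg v\le n}(0,0,m_v)\Bigr)\in L.
\]
Since $L$ is closed, we get $(1,0,q)\in L$. Hence $\Phi(1,0,q)=A-a\cdot q$ is eventually constant. As $A\to0$, the constant is $-a^\infty\cdot q$. On the other hand, there are at most $\frac{Kf}{n}$ vertices of degree $>n$, so that $a\cdot\mu_n\le\frac{2\pi K}{n}$. This implies $a^\infty\cdot q=0$. We conclude the exact equality
\[
A=a\cdot q
\]
for all sufficiently late tilings.

In particular, $q\ne0$. We call the $j$-th type {\em sharp} if $q_j>0$. Since all angles are non-negative, a sharp type has angle $a_j\le\frac{A}{q_j}$. Let $c$ be the largest of these numbers $\frac{1}{q_j}$.

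Given $r$, choose $n\ge r$ so that the non-sharp entries of $\mu_n^\infty$ add up to less than $\frac1r|q|$, which is at most $\frac1r|\mu_n^\infty|$. In a sufficiently late tiling, the proportion of non-sharp corners among all the corners at vertices of degree $>n$ is then less than $\frac1r$. So the proportion is less than $\frac1r$ at one such vertex. This vertex has $r$ consecutive sharp corners.
\end{proof}

The last ingredient says that a small rotation cannot move a small disk off itself unless the disk has very small area. We use the chord theorem of Hopf \cite{ho}: If a compact connected subset of the plane contains two points that differ by $kw$, where $w$ is a vector and $k$ is a positive integer, then it contains two points that differ by $w$.

\begin{lemma}\label{rotate}
Let $\rho$ be a rotation by an angle $\vartheta\in(0,2\pi)$. If the disks $D$ and $\rho D$ have disjoint interiors, then $|D|\le\vartheta\diam D$.
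\end{lemma}

\begin{proof}
The two fixed points of $\rho$ are not interior to $D$. With longitude and height as coordinates, the universal cover of the sphere minus these points is the strip ${\mathbb R}\times(-1,1)$, with the standard area. The rotation lifts to a horizontal translation $\tau$ by $\vartheta$. The disk $D$ minus the fixed points is simply connected, and we let $\tilde D$ be a lift, with interior $U$.

We have $U\cap\tau U=\emptyset$. By the chord theorem applied to arcs in $U$, all the translates $\tau^kU$ are disjoint. By the argument for Lemma \ref{three}, any three translates of $\tilde D$ have at most two common points. Let $w$ be the function that is $1$ on $U$, is $\frac12$ on the rest of $\tilde D$, and is $0$ elsewhere. Then $\sum_kw\circ\tau^k\le1$ almost everywhere. The heights of the points of $D$ form an interval $H$ of length at most $\diam D$. Integrating the inequality over $[0,\vartheta]\times H$ gives the result.
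\end{proof}

\begin{proof}[Proof of Main Theorem]
In both parts, each tile is adjacent to at most $K$ tiles. By Lemma \ref{separate}, it has at most $2K$ edges. So all the earlier results apply, with $2K$ in place of $K$.

\medskip

{\bf Part 1}.

If each tile has at most $K$ neighbors, then each vertex has degree at most $K+1$. By Proposition \ref{sharp}, there is no sequence of such tilings with $f\to\infty$.

\medskip

{\bf Part 2}.

Suppose there is a sequence of tilings in which the diameter $d$ of the tile tends to $0$. Since $A\le\pi d^2$, we have $f\to\infty$. Let $B$ be a bound for the number of types of corners. We apply Proposition \ref{sharp} with $r=B+1$, and consider a late tiling in the subsequence, with $cA<\pi$.

At some vertex $v$, we get $B+1$ consecutive corners with angles at most $cA$. Two of them have the same type. Since their angle is not $\pi$, they are marked points with the same label. Let $\rho$ be the rotation given by (M1). It fixes $v$, and near $v$ it carries the boundary of the first tile to the boundary of the second. For every small $\delta$, the angle $\vartheta$ of $\rho$ is therefore the sum of $\alpha_\delta$ over the corners from the first up to, but not including, the second. It follows that $0<\vartheta<2\pi$ and
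\[
\vartheta\le BcA.
\]

By (M1), the anchors $g_k$ and $g_l$ of the two corners satisfy $g_l=\rho g_k$. Since $\rho$ is not the identity, we have $k\ne l$. So $P_k$ and $\rho P_k=P_l$ have disjoint interiors. By Lemma \ref{rotate}, we get
\[
A\le\vartheta d\le BcAd.
\]
Thus $d\ge\frac{1}{Bc}$ for all sufficiently late tilings in the subsequence, a contradiction.
\end{proof}

\begin{proof}[Proof of Corollary]
Suppose $d\sqrt f\le M$. A tile and all its neighbors lie in a round ball of radius $2d$, whose area is at most $4\pi d^2\le M^2A$. The sum of $|P|$ over these tiles is at most the area of the ball. So each tile has at most $M^2$ neighbors, and the first part of the Main Theorem bounds $f$ in terms of $M$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{bo}
K.~B\"or\"oczky. G\"ombkit\"olt\'esek \'alland\'o g\"orb\"ulet\H{u} terekben I. {\em Mat. Lapok}, 25:265--306, 1974.

\bibitem{br}
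R.~Brooks. Some remarks on bounded cohomology. In {\em Riemann Surfaces and Related Topics}, Ann. of Math. Stud. 97, pages 53--63. Princeton University Press, 1981.

\bibitem{clw}
W.~Chen, J.~Liang, E.~Wang. Non-side-to-side tilings of the sphere by congruent triangles with any irrational angle. Preprint.

\bibitem{cly1}
H.~M. Cheung, H.~P. Luk, M.~Yan. Tilings of the sphere by congruent quadrilaterals or triangles. arXiv:2204.02736.

\bibitem{cly2}
H.~M. Cheung, H.~P. Luk, M.~Yan. Tilings of the sphere by congruent pentagons IV: edge combination $a^4b$. arXiv:2307.11453.

\bibitem{da}
R.~J.~MacG. Dawson. Tilings of the sphere with isosceles triangles. {\em Discrete Comput. Geom.}, 30:467--487, 2003.

\bibitem{fw}
N.~J. Fine, H.~S. Wilf. Uniqueness theorems for periodic functions. {\em Proc. Amer. Math. Soc.}, 16:109--114, 1965.

\bibitem{gsy}
H.~Gao, N.~Shi, M.~Yan. Spherical tiling by 12 congruent pentagons. {\em J. Combin. Theory Ser. A}, 120:744--776, 2013.

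\bibitem{gs}
B.~Gr\"unbaum, G.~C. Shephard. {\em Tilings and Patterns}. W. H. Freeman, 1987.

\bibitem{ho}
H.~Hopf. \"Uber die Sehnen ebener Kontinuen und die Schleifen geschlossener Wege. {\em Comment. Math. Helv.}, 9:303--319, 1937.

\bibitem{jlwwy}
K.~Jin, L.~Lu, E.~Wang, L.~Wu, M.~Yan. Side-to-side tiling of the sphere by congruent curvilinear triangles. arXiv:2601.08250.

\bibitem{ke}
R.~Kenyon. Rigidity of planar tilings. {\em Invent. Math.}, 107:637--651, 1992.

\bibitem{le}
P.~Leopardi. Diameter bounds for equal area partitions of the unit sphere. {\em Electron. Trans. Numer. Anal.}, 35:1--16, 2009.

\bibitem{ma}
G.~S. Makanin. The problem of solvability of equations in a free semigroup. {\em Mat. Sb.}, 103:147--236, 1977.

\bibitem{sb}
R.~D. Mauldin, editor. {\em The Scottish Book}. Second edition, Birkh\"auser, 2015.

\bibitem{sa}
R.~Sacksteder. Foliations and pseudogroups. {\em Amer. J. Math.}, 87:79--102, 1965.

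\bibitem{sy}
H.~Sun, M.~Yan. Tilings of closed surfaces by congruent most curvilinear polygons. arXiv:2610.03786.

\bibitem{ua}
Y.~Ueno, Y.~Agaoka. Classification of tilings of the 2-dimensional sphere by congruent triangles. {\em Hiroshima Math. J.}, 32:463--540, 2002.

\bibitem{wy}
E.~Wang, M.~Yan. Tilings of the sphere by congruent pentagons I: edge combinations $a^2b^2c$ and $a^3bc$. {\em Adv. Math.}, 394:107866, 2022.

\end{thebibliography}

\end{document}
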